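\documentclass[a4paper,aps,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}{\par\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}

\begin{document}
\title{Shadows of Ellipsoids and a Converse to the Spherical Origin of Tsallis Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The marginals of the uniform law on a sphere are Tsallis distributions. We prove a converse in which neither isotropy nor the Tsallis form is assumed. Fix $n\ge2$. If each $n$-variate marginal of a random vector has a density that is some function of some norm, both depending on the marginal, then the vector is elliptical. No moment or smoothness condition is needed. For non-symmetric convex contours, the contours are shadows of one ellipsoid. For light-tailed centred vectors, a set of marginals of positive measure is enough. We deduce a classification of the vectors with Tsallis marginals for all $q$, a negative answer to a question of Coll, Dodd and Harrison on the Archimedean projection property, and a characterization of the ideal gas.
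\end{abstract}
\maketitle

\section{Introduction}

Tsallis distributions \cite{tsallis} take the place of Gaussian ones in nonextensive thermostatistics. We consider them with respect to an arbitrary norm. A random vector $Y$ in an $n$-dimensional space is of \emph{Tsallis type} if, for some norm $\|\cdot\|$, point $a$ and real $m>0$, its density is proportional to one of the following:
\begin{itemize}
\item $(1-\|y-a\|^2)_+^{m/2-1}$, for $q>1$, $q<0$ or $q=\infty$, with $m=\frac{2q}{q-1}$;
\item $\exp(-\|y-a\|^2/2)$, for $q=1$;
\item $(1+\|y-a\|^2)^{-(m+n)/2}$, for $q<1$, with $m=\frac{2}{1-q}-n$.
\end{itemize}
For $q>\frac n{n+2}$ these laws maximize Tsallis' entropy when $\E\|Y-a\|^2$ is fixed \cite{lyz}. If the norm comes from a scalar product, we call $Y$ a \emph{Tsallis vector}.

Vignat and Plastino \cite{vp} showed that, for integer $m$, a Tsallis vector of the first kind is a linear image of the uniform law on the sphere of $\R^{n+m}$. They obtained vectors of the third kind from the same law by gnomonic projection and conditioning. Other sources of power laws are known: the cone measure of an $\ell_r$ sphere has coordinate marginals proportional to $(1-\|y\|_r^r)_+^{m/r-1}$ \cite{psphere,bgmn}, and homogeneous Hamiltonians behave similarly \cite{adib}. All these results give sufficient conditions. Eaton's characterization of marginals \cite{eaton} takes isotropy as its starting point.

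Here we show that spherical symmetry is necessary. If all $n$-variate marginals are of Tsallis type, with norms and indices free to vary, then the vector is an affine image of the uniform law on a sphere or is itself a Tsallis vector (Theorem \ref{t3}). This follows from a statement about all densities with homothetic convex contours (Theorem \ref{t1}). Such densities are a standard extension of elliptical ones \cite{ktk,xs}. To our knowledge it was not known that, for norms, only elliptical laws keep this form under all projections.

\section{Geometric Approach}

Throughout, $2\le n<p$ and $X$ is a random vector in $\R^p$. The Grassmannian $G(p,n)$ carries its invariant probability, and $P_E$ is the orthogonal projection on $E\in G(p,n)$. The \emph{shadow} of a compact convex set $K$ is $P_EK$, and $h_K$ is its support function. We write $\nu_K(\psi)$ for the mean of $\psi$ over $K$, and $\Sp$ for the unit sphere in dimension $n$. We call $X$ \emph{elliptical} if $X=a+TX_0$, with $T$ invertible and $X_0$ rotation invariant.

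\subsection{stochastic properties}

\subsubsection{contoured vectors}

Let $L$ be an $n$-dimensional convex body with $0$ in its interior, and let $N_L(y)=\min\{r\ge0:y\in rL\}$ be its gauge. The body need not be symmetric or smooth. A vector is \emph{contoured} by $L$ if it has a density $g(N_L(y))$, for some measurable $g\ge0$. The set of marginals of $X$ that are contoured is only relabelled by an invertible linear change of $X$.

If $\psi$ is positively homogeneous of degree $s$, polar coordinates give
\begin{equation}\label{polar}
\int_L\psi=\frac1{n+s}\int_{\Sp}\psi\,N_L^{-n-s}\,d\theta .
\end{equation}
Suppose that $P_EX$ is contoured by $K_E$, and set $t_+^s=0$ for $t\le0$. The same computation gives, for $0\ne\xi\in E$,
\begin{equation}\label{fact}
\E\ip{X}{\xi}_+^s=\rho_E(s)\,\Psi_{E,\xi}(s),
\end{equation}
where
\[
\rho_E(s)=\Big(1+\frac sn\Big)\E\,N_{K_E}(P_EX)^s,\qquad
\Psi_{E,\xi}(s)=\nu_{K_E}\big(\ip{\cdot}{\xi}_+^s\big).
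\]
This holds for all imaginary $s$, and for real $s>0$ when the moments are finite. On the imaginary axis $\rho_E$ is continuous, with $\rho_E(0)=1$. The function $\Psi_{E,\xi}$ is holomorphic for $\mathrm{Re}\,s>-1$ and positive on $(-1,\infty)$. Moreover $\Psi_{E,\xi}(s)^{1/s}\to h_{K_E}(\xi)$ as $s\to+\infty$.

\subsubsection{a common body}

\begin{lemma}\label{l1}
Let $P_EX$ be contoured by $K_E$ for all $E\in\A\subset G(p,n)$. Assume either that
\begin{itemize}
\item[(a)] $\A=G(p,n)$, or that
\item[(b)] $p=n+1$, $\A$ has at least two elements, and all moments of $X$ are finite.
\end{itemize}
After dilating each $K_E$, there are a compact convex set $K$ and a function $\lambda:\A\to(0,\infty)$ such that $K_E=P_EK$ and
\begin{equation}\label{cons}
\lambda(E)\,\Psi_{E,\xi}(\tfrac32)=\lambda(E')\,\Psi_{E',\xi}(\tfrac32)
\qquad(E,E'\in\A,\ 0\ne\xi\in E\cap E').
\end{equation}
In case (a), $0$ is interior to $K$.
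\end{lemma}

\begin{proof}
Fix $E_0\in\A$. In case (a), since $n\ge2$, each $E$ is joined to $E_0$ by a chain $E_0,E_1,E_2=E$ with nonzero vectors $\xi_j\in E_{j-1}\cap E_j$. Put
\[
\Lambda_E(s)=\prod_{j=1}^2\frac{\Psi_{E_{j-1},\xi_j}(s)}{\Psi_{E_j,\xi_j}(s)} .
\]
This is meromorphic for $\mathrm{Re}\,s>-1$ and positive for $s>0$. By (\ref{fact}) it equals $\rho_E/\rho_{E_0}$ for small imaginary $s$. Thus, for $0\neq\xi\in E\cap E'$,
\begin{equation}\label{cont}
\Lambda_E(s)\Psi_{E,\xi}(s)=\Lambda_{E'}(s)\Psi_{E',\xi}(s)
\end{equation}
for small imaginary $s$. By analytic continuation, (\ref{cont}) holds for all $s>0$, even if $X$ has no moments.

The limit $t_E=\lim_{s\to+\infty}\Lambda_E(s)^{1/s}$ exists in $(0,\infty)$. Taking roots in (\ref{cont}) shows that $h(\xi)=t_Eh_{K_E}(\xi)$ does not depend on the choice of $E\ni\xi$. Any two vectors lie in a common $E$, so $h$ is sublinear. It is also positive off $0$. Hence $h=h_K$ for a body $K$ with $0$ in its interior, and $P_EK=t_EK_E$. Dilating $K_E$ multiplies $\Psi_{E,\xi}$ by a factor independent of $\xi$, so (\ref{cont}) at $s=3/2$ gives (\ref{cons}).

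In case (b), put
\[
h(\xi)=\limsup_{s\to+\infty}\big(\E\ip X\xi_+^s/\rho_{E_0}(s)\big)^{1/s}.
\]
This function is sublinear by Minkowski's inequality. For $E\in\A$, formula (\ref{fact}) at a nonzero vector of $E\cap E_0$ shows that $(\rho_E/\rho_{E_0})^{1/s}$ has a limit $t_E\in(0,\infty)$. So $h=t_Eh_{K_E}$ on $E$. Being finite on two hyperplanes, $h$ is finite everywhere and is the support function of a compact convex set $K$. Finally, (\ref{fact}) at $s=3/2$ gives (\ref{cons}).
\end{proof}

\subsection{shadows in codimension one}

Let $K$ be a compact convex set in $\R^{n+1}$, with orthonormal coordinates $(y,z)\in\R^n\times\R$. For $w\in\R^n$ put
\[
E_w=\{(u,\ip uw):u\in\R^n\},\qquad K_w=\{y+zw:(y,z)\in K\}.
\]
Then $K_w$ is a linear image of $P_{E_w}K$. The law of $\ip{\cdot}{u}$ under $\nu_w:=\nu_{K_w}$ is the law of $\ip{\cdot}{(u,\ip uw)}$ under the uniform measure on $P_{E_w}K$. The Hausdorff distance from $K_w$ to $K_{w'}$ is $O(|w-w'|)$. So wherever $0\in\mathrm{int}\,K_w$, the gauge $N_w$ of $K_w$ is locally Lipschitz in $w$, uniformly on $\Sp$.

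Call a hyperplane $E$ \emph{sharp} if exactly one point of $K$ lies above each boundary point of $P_EK$. Call it \emph{planar} if, in addition, these points lie in an affine hyperplane transversal to $E^\perp$. Both are affine invariant properties of $K$ and the direction $E^\perp$.

By the theorem of Ewald, Larman and Rogers \cite{elr}, the directions of the segments in the boundary of a convex body form a null set. Hence almost every $E$ is sharp. This is obvious when $\dim K=n$.

\subsubsection{tilting a shadow}

Suppose that $E_0$ is sharp and $0\in\mathrm{int}\,K_0$, and write $N=N_0$. Let $z(y)$ be the unique number with $(y,z(y))\in N(y)K$. This function is continuous and homogeneous of degree one. The hyperplane $E_0$ is planar exactly when $z(y)=\ip cy+\kappa N(y)$ for some $c\in\R^n$ and $\kappa\in\R$.

\begin{lemma}\label{l2}
If $\psi$ is locally Lipschitz and homogeneous of degree $s\ge0$, then
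\begin{equation}\label{var}
\int_{K_w}\psi=\int_{K_0}\psi+\int_\Sp\psi\,z\,N^{-n-s-1}\ip{\nabla N}{w}\,d\theta+o(|w|)\sup_\Sp|\psi| ,
\end{equation}
\begin{equation}\label{ibp}
\int_\Sp\psi\,N^{-n-s}\,\nabla N\,d\theta=\int_{K_0}\nabla\psi .
\end{equation}
If $E_0$ is planar, then
\begin{equation}\label{tilt}
\nabla_w\,\nu_w(\psi)\big|_{w=0}=\nu_0\big((\kappa+\ip cy)\nabla\psi\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be differentiable at $y$. Choose $z_w$ with $(y-z_ww,z_w)\in N_w(y)K$. By compactness and sharpness, $z_w\to z(y)$ as $w\to0$. Therefore
\[
N_w(y)\ge N(y-z_ww)=N(y)-z(y)\ip{\nabla N(y)}w+o(|w|).
\]
On the other hand, $N_w(y+z(y)w)\le N(y)$. If $g_w$ is a subgradient of $N_w$ at $y$, this gives $N_w(y)\le N(y)-z(y)\ip{g_w}w$. Every limit point of $g_w$ is a subgradient of $N$ at $y$, so $g_w\to\nabla N(y)$. Thus
\[
N_w=N-z\ip{\nabla N}w+o(|w|)\quad\text{almost everywhere on }\Sp .
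\]
Now (\ref{var}) follows from (\ref{polar}) by dominated convergence.

If $\Phi$ is locally Lipschitz off $0$ and homogeneous of degree $1-n$, the divergence theorem on an annulus gives $\int_\Sp\nabla\Phi\,d\theta=0$. Taking $\Phi=\psi N^{1-n-s}$ and using (\ref{polar}) gives (\ref{ibp}).

In the planar case, apply (\ref{ibp}) to $\psi$ and to $\ip cy\psi$. The gradient in (\ref{var}) becomes $\int_{K_0}\nabla\big((\kappa+\ip cy)\psi\big)$. For $\psi=1$ it is $c|K_0|$. The quotient rule gives (\ref{tilt}).
\end{proof}

\subsubsection{one moment forces planarity}

The next lemma is the main step. It extracts a curl-free field from the compatibility of neighbouring projections, an idea that goes back to John's range conditions for the X-ray transform \cite{john}.

\begin{lemma}\label{l3}
Let $\A$ be a measurable set of hyperplanes with $0\in\mathrm{int}\,P_EK$ for $E\in\A$. If (\ref{cons}) holds with $K_E=P_EK$, then almost every $E\in\A$ is planar.
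\end{lemma}

\begin{proof}
Put $s=3/2$ and $\psi_u=\ip\cdot u_+^s$, and identify $E_w$ with $w$. For $w,w'\in\A$ and a unit vector $u\perp w-w'$, condition (\ref{cons}) reads
\[
\lambda(w)/\lambda(w')=\nu_{w'}(\psi_u)/\nu_w(\psi_u).
\]
So $\lambda$ is locally Lipschitz on $\A$. By the theorems of Lebesgue and Rademacher, almost every $E\in\A$ is sharp, is a density point of $\A$, and is a point where $\lambda$ is differentiable relative to $\A$. Choose coordinates in which such an $E$ is $E_0$.

By (\ref{var}), $|K_w|$ is differentiable at $0$. Hence there is $c\in\R^n$ such that
\[
\int_{K_w}\psi_u=\big(1+\ip cw+o(|w|)\big)\int_{K_0}\psi_u\qquad(w\in\A,\ u\perp w).
\]
Since $0$ is a density point, we can approach it within $\A$ tangentially to any given direction. Formula (\ref{var}), whose error is uniform in unit vectors $u$, then yields
\[
\int_\Sp\psi_u\,z\,N^{-n-s-1}\ip{\nabla N}w\,d\theta=\ip cw\int_{K_0}\psi_u\qquad\text{for all }u\perp w .
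\]
Now $\psi_u$ is constant along $w$. By (\ref{ibp}) applied to $\ip cy\psi_u$, the same identity holds with $z$ replaced by $\ip cy$. Set
\[
\zeta=z-\ip cy,\qquad V=\zeta N^{-n-s-1}\nabla N .
\]
The field $V$ is bounded on $\Sp$, and $\int_\Sp\psi_u\ip Vw\,d\theta=0$ whenever $u\perp w$. Taking $w=u_je_i-u_ie_j$ gives
\begin{equation}\label{curl}
\int_\Sp(V_i\,\partial_j\chi-V_j\,\partial_i\chi)\,d\theta=0
\end{equation}
for $\chi=\ip\cdot u_+^{b}$, where $b=s+1$.

For a spherical harmonic $Y_l$ of degree $l$, the Funk--Hecke formula \cite{groemer} and Rodrigues' formula give
\[
\int_\Sp\ip yu_+^{b}\,Y_l(u)\,du=
\frac{2^{-b}\pi^{n/2}\,\Gamma(b+1)}{\Gamma\big(\frac{b-l+2}2\big)\Gamma\big(\frac{b+l+n}2\big)}\,|y|^bY_l(y/|y|).
\]
No multiplier vanishes, because $b$ is not an integer. So (\ref{curl}) holds for $\chi=|y|^bY_l(y/|y|)$. Spherical harmonics span a dense subspace of $C^1(\Sp)$, so it holds for all smooth $\chi$ homogeneous of degree $b$. By smoothing on $\Sp$, it holds for all locally Lipschitz ones.

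Let $\varphi$ be smooth off $0$ and homogeneous of degree $1-n$, and put $\eta=\varphi N^{n+s-1}$. Use (\ref{curl}) with $\chi=y_j\eta$ and sum over $j$. Euler's relation gives $\sum_j\partial_j(y_j\eta)=(n+s)\eta$ and $\ip Vy=\zeta N^{-n-s}$. We obtain
\[
0=\int_\Sp\big[(n+s-1)V_i\,\eta-\zeta N^{-n-s}\partial_i\eta\big]d\theta=-\int_\Sp\frac\zeta N\,\partial_i\varphi\,d\theta .
\]
Given $\phi\in C_c^\infty(\R^n\setminus\{0\})$, take $\varphi(y)=\int_0^\infty\phi(ry)r^{n-2}dr$. The last identity becomes $\int_{\R^n}(\zeta/N)\,\partial_i\phi\,dy=0$. Since $\R^n\setminus\{0\}$ is connected, $\zeta/N$ is a constant $\kappa$.
\end{proof}

\subsubsection{from planar shadows to ellipsoids}

The following is an almost everywhere form of the classical theorem of Blaschke and Marchaud \cite{marchaud}. We include a proof, since (\ref{tilt}) makes it short.

\begin{lemma}\label{l4}
If $0\in\mathrm{int}\,K$ and almost every hyperplane is planar, then $K$ is an ellipsoid.
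\end{lemma}

\begin{proof}
Fix $u$ and an integer $k\ge1$. The function $w\mapsto\nu_w(\ip\cdot u^k)$ is locally Lipschitz. Apply (\ref{tilt}) to the sheared body $\{(y+zw,z):(y,z)\in K\}$: the gradient of this function is parallel to $u$ at almost every $w$. So the function depends only on $\ip uw$. Any two hyperplanes lie in a common chart, hence $M_k(\xi)=\nu_{P_EK}(\ip\cdot\xi^k)$ is independent of $E\ni\xi$.

On every two-dimensional subspace, $M_1$ is linear and $M_2-M_1^2$ is a positive definite quadratic form. The same is then true on $\R^{n+1}$, by additivity and the parallelogram law. After an affine change of $K$, we may assume $M_1=0$ and $M_2=|\xi|^2$. The origin is then the barycentre of every shadow, so it is still interior.

Take a planar hyperplane as $E_0$. Formula (\ref{tilt}) with $\psi=\ip\cdot u$ gives $\kappa=0$. With $\psi=\ip\cdot u^2$ it gives $\ip cu u=0$, so $c=0$. Thus $z=0$, which means $P_{E_0}K\subset K$. By continuity, $P_EK\subset K$ for every hyperplane $E$.

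It follows that $h_K(\xi')\ge h_K(\xi)\cos\alpha$ for unit vectors at an angle $\alpha<\pi/2$. Divide an arc into $j$ equal parts and use $\cos^j(\alpha/j)\to1$. We find that $h_K$ is constant on the unit sphere.
\end{proof}

\subsection{geometric representation}

\subsubsection{all marginals}

\begin{theorem}\label{t1}
Let $2\le n<p$. Suppose that for every $E\in G(p,n)$ the marginal $P_EX$ is contoured by a convex body $K_E$. Then there are an ellipsoid $K$ with $0$ in its interior and a single function $g$ such that every $K_E$ is a dilate of $P_EK$, and $P_EX$ has density
\[
g\big(N_{P_EK}(y)\big)/|P_EK| .
\]
If all $K_E$ are origin-symmetric, or if $X$ is integrable with mean zero, then $K$ is centred at $0$ and $X$ is elliptical.
\end{theorem}

\begin{proof}
Take $K$ from Lemma \ref{l1}(a). For each $(n+1)$-dimensional subspace $F$, Lemmas \ref{l3} and \ref{l4} show that $P_FK$ is an ellipsoid. So on every plane the odd part of $h_K$ is linear and the square of its even part is quadratic. The same then holds on $\R^p$, and $K$ is an ellipsoid.

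A one-dimensional marginal of the uniform law on an $n$-dimensional ellipsoid is determined by its support. Hence $\Psi_{E,\xi}$ does not depend on $E\ni\xi$. Its zeros are isolated, so (\ref{fact}) gives $\rho_E=\rho_{E'}$ on the imaginary axis whenever $E\cap E'\ne\{0\}$. By chaining, this holds for all $E,E'$. The law of $N_{P_EK}(P_EX)$ is therefore independent of $E$. Writing its density as $nr^{n-1}g(r)$ gives the first assertion.

Under either extra hypothesis each $K_E$ has barycentre $0$; in the second case use (\ref{fact}) with $s=1$ at $\pm\xi$. So $K$ is centred. A linear map turns $K$ into a ball. All marginals then have the same radial density, and the characteristic function of $X$ is radial.
\end{proof}

Conversely, every elliptical vector centred at $0$ with no atom there has contoured marginals, being a scale mixture of linear images of the uniform law on the sphere. For symmetric contours, Theorem \ref{t1} is thus a characterization.

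\subsubsection{a set of marginals of positive measure}

\begin{theorem}\label{t2}
Let $2\le n<p$. Suppose that $\E X=0$, that $\E e^{\delta|X|}<\infty$ for some $\delta>0$, and that $X$ is not carried by a hyperplane. If $P_EX$ is contoured for all $E$ in a set $\A\subset G(p,n)$ of positive measure, then $X$ is elliptical.
\end{theorem}

\begin{proof}
We may assume that $X$ has unit covariance. Put $m_k(\xi)=\E\ip X\xi_+^k$ and $M_k(\xi)=\E\ip X\xi^k$.

First let $p=n+1$, and take $K$ from Lemma \ref{l1}(b). By Lemma \ref{l3}, almost every $E\in\A$ is planar and is a density point of $\A$. Choose coordinates in which it is $E_0$. For $w\in\A$ the barycentre of $K_w$ is $0$, so (\ref{tilt}) with linear $\psi$ gives $\kappa=0$.

For $k\ge2$ and $u\ne0$, consider
\[
r_u(w)=\log m_k(u,\ip uw)-\log\nu_w\big(\ip\cdot u_+^k\big).
\]
On $\A$ this equals $\log\rho_{E_w}(k)$, by (\ref{fact}). Since $0$ is a density point, $\nabla r_u(0)$ does not depend on $u$. But (\ref{tilt}) and (\ref{fact}) give
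\[
\nabla r_u(0)=\frac{\partial_{n+1}m_k-\ip c{\nabla_um_k}}{m_k}(u,0)\;u .
\]
A vector parallel to every $u$ is zero. So $m_k$ has zero derivative along $(-c,1)$ at all points of $E_0$, and so does $M_k(\xi)=m_k(\xi)+(-1)^km_k(-\xi)$. As $M_2=|\xi|^2$, this forces $c=0$.

We have shown that $\ip{\nabla M_k(\xi-\ip\xi vv)}v=0$ for all $\xi$, for a set of unit vectors $v$ of positive measure. The left side is polynomial in $v$, so it vanishes for all unit $v$. Hence every $M_k$ is radial. The exponential moment ensures that the law is determined by its moments, so it is rotation invariant.

For general $p$, Fubini's theorem gives a positive-measure set of $F\in G(p,n+1)$ in which $\A$ has positive relative measure. Each $M_k$ is radial on these $F$. This is a polynomial condition on an orthonormal frame of $F$, so it holds for all $F$. We conclude as before.
\end{proof}

The final step is close to the characterization of elliptical laws by linear regression \cite{hardin}. The new point is that the shape of the contours forces the regression to be linear.

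\subsubsection{Tsallis marginals}

\begin{theorem}\label{t3}
Let $2\le n<p$. Suppose that every $P_EX$, $E\in G(p,n)$, is of Tsallis type, with norm, centre and index depending on $E$. Then $X=a+TX_0$, with $T$ invertible, and one of the following holds:
\begin{itemize}
\item $X_0$ is uniform on the unit sphere, and all marginals are of the first kind with $m=p-n$;
\item $X_0$ has density proportional to $(1-|x|^2)_+^{(m-p+n)/2-1}$, and all marginals are of the first kind with the same $m>p-n$;
\item $X_0$ is a standard Gaussian vector;
\item $X_0$ has density proportional to $(1+|x|^2)^{-(m+p)/2}$, and all marginals are of the third kind with the same $m>0$.
\end{itemize}
If $X$ is not carried by an affine hyperplane, the conclusion already follows when a positive-measure set of marginals are of the first two kinds.
\end{theorem}

\begin{proof}
Each $\ip X\xi$ has a unique centre of symmetry. It is linear in $\xi$ on every $E$, hence on $\R^p$. After a translation, Theorem \ref{t1} applies. Under the last hypothesis, finitely many of the given subspaces span $\R^p$, so $X$ has an exponential moment. We then subtract its mean and apply Theorem \ref{t2}.

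In both cases $X=a+TX_0$ with $X_0$ rotation invariant. The $n$-variate marginal of $X_0$ is radial and of Tsallis type, so its norm is a multiple of the Euclidean one. Rescale $T$ to make them equal.

If this marginal is of the first kind, then $|X_0|\le1$ and $\E|X_0|^2=p/(m+n)$. So $m\ge p-n$, with equality only if $X_0$ lies on the unit sphere. In each remaining case, direct integration shows that the listed law has the required marginal. A rotation invariant law is determined by one marginal.
\end{proof}

Each of the four laws does have Tsallis marginals. In particular, a Tsallis vector with $q>1$ can be extended to $\R^p$, with all $n$-variate marginals of Tsallis type, exactly when $p\le n+m$. The sphere of \cite{vp} is the only extension with $p=n+m$, up to affine maps.

\section{Comments on some particular cases}

\subsection{the case $q=\infty$ and Archimedes' theorem}

A hypersurface has the \emph{Archimedean projection property} for $P_E$ if its area measure projects to a constant multiple of Lebesgue measure on the shadow. The constant may depend on $E$. Spheres have this property in codimension two.

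Coll, Dodd and Harrison \cite{cdh} constructed convex examples in every codimension $k\ge2$, each for one projection. They asked whether a non-spherical $C^2$ convex hypersurface can have the property for several, or even all, projections of codimension $k$. They also review the converses of Blaschke and Stamm in $\R^3$. Ghomi, Howard and Lai \cite{ghl} recently strengthened these to a single slab width, and obtained a single-radius version in codimension two in higher dimensions. The next result assumes the full projection property, but it covers every codimension and needs only a set of projections of positive measure.

\begin{theorem}\label{t4}
Let $\Sigma$ bound a convex body in $\R^p$, $p\ge3$, and let $1\le k\le p-1$. If $\Sigma$ has the Archimedean projection property for a positive-measure set of projections of codimension $k$, then $\Sigma$ is a sphere and $k=2$.
\end{theorem}

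\begin{proof}
Let $X$ follow the normalized area measure, translated so that $\E X=0$. A uniform marginal is contoured by its support. So if $p-k\ge2$, Theorem \ref{t2} shows that $X$ is elliptical.

If $p-k=1$, we have $M_{2j}=3^jM_2^j/(2j+1)$ and $M_{2j+1}=0$ in a positive-measure set of directions. These polynomial identities then hold everywhere, and $X$ is again elliptical.

The support $\Sigma$ is thus a union of concentric homothetic ellipsoids. It meets each ray from $0$ once, so it is a single ellipsoid, and $X$ is a linear image of the uniform law on the sphere. The density of such an image with respect to area is proportional to the distance from $0$ to the tangent plane. This distance is therefore constant, and $\Sigma$ is a sphere. Its marginals have $m=k$, and they are uniform only for $m=2$.
\end{proof}

The answer to the question about all projections is thus negative. We do not decide whether two projections can occur.

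The same argument applies to arbitrary measures. If all $n$-variate marginals of $X$ are uniform on convex bodies, then $X$ is elliptical and $p\le n+2$. For $n=1$ such measures are Gardner's relative width measures \cite{gardner}.

\subsection{the case $q<1$}

Heavy tails show that two of our hypotheses are needed. First, Theorem \ref{t3} fails for $n=1$. If $X$ has independent standard Cauchy coordinates, every $\ip X\xi$ is a Cauchy variable of scale $\sum_i|\xi_i|$, yet $X$ is not elliptical.

Second, Theorem \ref{t2} fails without a tail condition. Let $f$ be a radial Tsallis density of the third kind on $\R^p$, and fix $E_0\in G(p,n)$. Choose a real Schwartz function $\psi\ne0$ whose Fourier transform has compact support disjoint from $E_0$. For small $\varepsilon$, the function $f+\varepsilon\psi$ is a probability density. It has the same marginals as $f$ on all $E$ near $E_0$. These marginals determine an elliptical law, so $f+\varepsilon\psi$ is not elliptical.

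\subsection{non-symmetric contours}

The ellipsoid in Theorem \ref{t1} need not be centred. Let $Z$ be a standard Gaussian vector in $\R^p$, let $W$ be an independent chi-square variable with $n+1$ degrees of freedom, and let $0\neq b\in\R^p$. The variance-mean mixture \cite{bks}
\[
X=\sqrt W\,Z+Wb
\]
is not elliptical. Integrating over $W$ shows that $P_EX$ has density proportional to
\[
\exp\Big(\ip by-\sqrt{1+|P_Eb|^2}\;|y|\Big),\qquad y\in E .
\]
The exponent is minus a gauge, so every $n$-variate marginal is contoured. The contours are the shadows of the ellipsoid polar to the ball $\{\xi:|\xi|^2+2\ip b\xi\le1\}$.

\section{Application: the ideal gas}

Consider $J\ge3$ identical particles with momenta $v_i\in\R^3$ and Hamiltonian
\[
H(v_1,\dots,v_J)=\sum_{i=1}^J\epsilon(v_i),
\]
where $\epsilon\ge0$ is even, convex and vanishes only at $0$. Fix an energy $H_0>0$. Let $X$ follow any even law whose support is the shell $\{H=H_0\}$, such as the microcanonical one. For quadratic $\epsilon$, the microcanonical marginals are Tsallis vectors with $m=3J-n$, as in \cite{vp}. No other dispersion law comes close to this behaviour, in the following sense.

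\begin{theorem}
Suppose that, for one energy $H_0$ and one $n$ with $2\le n<3J$, the marginals $P_EX$ are contoured for a positive-measure set of $E\in G(3J,n)$. Then $\epsilon$ is a quadratic form on $\{\epsilon\le H_0\}$, and $X$ follows the microcanonical law of the corresponding ideal gas.
\end{theorem}

\begin{proof}
By Theorem \ref{t2}, $X$ is elliptical. As in the proof of Theorem \ref{t4}, the shell is an ellipsoid $\{Q=1\}$, and $X$ is a linear image of the uniform law on the sphere. The shell is invariant under permutations of the particles and under each change $v_i\mapsto-v_i$. Hence $Q=\sum_iQ_1(v_i)$ for a positive definite form $Q_1$.

If $Q_1(v)+Q_1(v')=1$, then $\epsilon(v)+\epsilon(v')=H_0$. So $\epsilon=\Theta\circ Q_1$ on $\{Q_1\le1\}=\{\epsilon\le H_0\}$, for some continuous $\Theta$. Using three particles, we get
\[
\Theta(a)+\Theta(b)+\Theta(1-a-b)=H_0=\Theta(a+b)+\Theta(1-a-b)
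\]
for $a,b\ge0$ with $a+b\le1$. Thus $\Theta$ is additive, and $\Theta(t)=H_0t$. The microcanonical law of a quadratic Hamiltonian is the linear image of the uniform law on the sphere, which is the law of $X$.
\end{proof}

This delimits the constructions of \cite{adib,psphere}. Non-quadratic homogeneous Hamiltonians of this form do give power laws for subsystems of particles, which correspond to coordinate subspaces. For almost every other set of $n\ge2$ linear observables, the joint density is not a function of any norm. Neither Tsallis' law nor any other law with homothetic convex contours around the origin can describe it exactly.

\end{document}
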